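\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\RV{{\mathcal R}}

\title[A short proof of logarithmic tail asymptotics]{A short proof of the logarithmic tail asymptotics for sums of products of random variables bounded by one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H25; secondary 60E99}
\keywords{Perpetuity, tail asymptotics, regular variation, drift inequality}

\begin{document}

\begin{abstract}
Let $R=1+M_1+M_1M_2+\cdots$, where the $M_i$ are independent copies of a random variable $M\in[0,1)$, and let $f(x)=-x\ln\P(M>1-1/x)$. Ko{\l}odziejek proved that $\ln\P(R>x)\sim-Bf(x)$, with an explicit constant $B$, in three regimes of regular or rapid variation of $f$. We give a short proof that treats the three regimes together. Both tail bounds come from comparing one step of the chain $x\mapsto1+Mx$ with the function $\Phi(x)=\int_1^x\inf_{y>t}\frac{f(y)}{y-t}\,dt$. No moment generating function, convex conjugate or Tauberian theorem is used. The proof also removes the convexity assumption that the original theorem makes when $f$ has index one.
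\end{abstract}

\maketitle

\section{Introduction}

Let $q>0$ and let $M$ be a random variable with values in $[0,1)$. We are concerned with the solution of
\begin{equation}\label{defperp}
R\stackrel{d}{=}q+MR,\qquad R\text{ independent of }M,
\end{equation}
known as a \emph{perpetuity}; see \cite{ver79} for the general theory. Take independent copies $M_1,M_2,\ldots$ of $M$ and consider the Markov chain
\begin{equation}\label{it}
R_0=q,\qquad R_n=q+M_nR_{n-1},\quad n\geq1.
\end{equation}
Since $\E M<1$, the series below converges almost surely and its terms tend to zero. Iterating \eqref{defperp} therefore shows that the solution is unique in law and that
\begin{equation}\label{perpd}
R\stackrel{d}{=}q\,(1+M_1+M_1M_2+\cdots).
\end{equation}
The partial sum with $n+1$ terms has the law of $R_n$.

If $M$ were allowed to exceed $1$, the tail of $R$ would typically decay like a power \cite{Kes73,Gol91}. In our setting it decays faster than exponentially, at a rate determined by the mass that $M$ puts near $1$. Ko{\l}odziejek \cite{BK17} found this rate. With
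\begin{equation}\label{deff}
f(x)=-x\ln\P(M>1-1/x),\qquad x\geq1,
\end{equation}
he showed that $\ln\P(R>x)\sim-Bf(x/q)$ for an explicit $B\in[1,e]$, under any one of three regularity assumptions on $f$. Here $\sim$ means that the ratio of the two sides tends to $1$ as $x\to\infty$.

We give a simpler proof of that theorem, based on the following observation. Let $q=1$. If the chain is at $x$ and $M>1-1/y$ for some $y>x$, then the chain moves up by more than $(y-x)/y$. This event has probability $e^{-f(y)/y}$, so on the logarithmic scale the price per unit of height is $f(y)/(y-x)$. Minimizing over $y$ and integrating over the levels below $x$ gives a function $\Phi(x)$. Well-chosen steps raise $\Phi$ by essentially their price, and this yields the lower bound on the tail. No step raises $\Phi$ by much more than its price, and this yields the upper bound. Regular variation is needed only to evaluate $\Phi$ and to name the well-chosen steps.

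Section~\ref{Preli} contains what we use about regular variation, and Section~\ref{known} reviews earlier work. In Section~\ref{secmain} we state the theorem and evaluate $\Phi$. The upper and lower bounds are proved in Sections~\ref{secup} and~\ref{lower}. Section~\ref{remarks}, which is not needed for the theorem, answers a question from \cite{BK17} about a rapidly varying example.

\section{Regular variation}\label{Preli}

All functions in this section are positive and measurable near infinity. We write $f\in\RV(\rho)$ if $f(\lambda x)/f(x)\to\lambda^\rho$ for each $\lambda>0$. We write $f\in\Gamma$ if $f$ is nondecreasing and right-continuous and there is a positive function $g$ with $f(x+ug(x))/f(x)\to e^u$ for each $u\in\RR$.

The only results we quote are two classical representation theorems, both of which are also used in \cite{BK17}.
\begin{itemize}
\item If $f\in\RV(\rho)$, then $f\sim h$ for a $C^\infty$ function $h$ with $xh'(x)/h(x)\to\rho$ and $x^2h''(x)/h(x)\to\rho(\rho-1)$. This is the Smooth Variation Theorem \cite[Theorem 1.8.2]{BGT89}.
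\item If $f\in\Gamma$, then $f(x)\sim h(x)=c\exp\int_{x_0}^x dt/b(t)$, where $c>0$ and $b$ is positive and locally absolutely continuous with a density $b'(x)\to0$. This is the theorem of Balkema and de Haan \cite{BH72} (see also \cite[Proposition 1.4]{Res87}), applied to the distribution tail $1/f$.
\end{itemize}
Put $\gamma=1/\rho$ if $f\in\RV(\rho)$ with $\rho\geq1$, and $\gamma=0$ if $f\in\Gamma$. Since $(h/h')'=1-hh''/(h')^2$, in both cases we have, near infinity,
\begin{equation}\label{mises}
f\sim h,\qquad b:=h/h'>0,\qquad b'(x)\to\gamma\in[0,1].
\end{equation}

For $a\in[0,1]$ and $u>0$ define
\[
E_a(u)=\exp\int_0^u\frac{dv}{1+av},\qquad B_a=\inf_{u>0}\frac{E_a(u)}{u}.
\]
Thus $E_0(u)=e^u$ and $E_a(u)=(1+au)^{1/a}$ for $a>0$. When $a<1$ the infimum is attained at $u=1/(1-a)$, and we find
\begin{equation}\label{Ba}
B_0=e,\qquad B_a=(1-a)^{1-1/a}\quad(0<a<1),\qquad B_1=1.
\end{equation}
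In particular, $B_a$ is continuous in $a$.

\begin{lemma}\label{lemh}
Assume \eqref{mises}.
\begin{enumerate}
\item[(i)] For each $u>0$, we have $h(x+ub(x))/h(x)\to E_\gamma(u)$ as $x\to\infty$.
\item[(ii)] If $\gamma<a<1$ and $x$ is large enough, then $h(y)\geq B_a\,h'(x)(y-x)$ for all $y>x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(\ln h)'=1/b$,
\[
\ln\frac{h(x+ub(x))}{h(x)}=\int_0^u\frac{b(x)\,dv}{b(x+vb(x))},
\qquad
\frac{b(x+vb(x))}{b(x)}=1+\int_0^v b'(x+wb(x))\,dw.
\]
As $b'\to\gamma$, this gives (i). If $b'\leq a$ on $[x,\infty)$, the same formulas give $h(x+ub(x))\geq E_a(u)h(x)\geq B_a\,u\,h(x)$ for all $u>0$. Taking $u=(y-x)/b(x)$ gives (ii).
\end{proof}

\section{Previous results}\label{known}

Goldie and Gr\"ubel \cite{GG96} showed that $\ln\P(R>x)\sim-(x/q)\ln x$ when $\P(M>1-\delta)$ is of order $\delta$. Hitczenko and Weso{\l}owski \cite{HW09} treated several further families of laws. Hitczenko \cite{Hit10} bounded $-\ln\P(R>x)$ on both sides by expressions $c_1f(c_2x/q)$, with constants that do not match. Exact, rather than logarithmic, asymptotics for $\mathrm{beta}(\alpha,1)$ multipliers and random payments were recently obtained by Iksanov and Iksanov \cite{II26}.

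The theorem reproved here is \cite[Theorem 4.1]{BK17}. Its upper bound was obtained there by an induction on moment generating functions, going back to \cite{GG96,HW09}. That induction has to be adjusted for small values of the argument, and is followed by an asymptotic analysis of convex conjugates, carried out separately in each of the three regimes. A second proof for $f\in\RV(\rho)$ with $\rho>1$, which also allows bounded independent payments, is given in \cite[Theorem 3.2]{BK18}. It rests on the Tauberian theorems of Kasahara and de Bruijn and does not cover $\RV(1)$ or $\Gamma$.

Several of our ingredients are borrowed. The lower bound uses the chaining argument of \cite{GG96} in the variable-step form of \cite[Section 6]{BK17}, with essentially the steps chosen there. The passage from a one-step drift inequality to a stationary moment bound is the standard Foster--Lyapunov argument \cite{Haj82,MT93}. The function $\Phi$ plays the part of a quasipotential in the sense of Freidlin and Wentzell \cite{FW}. An infimum of cost over gain also appears in the local dependence approach of \cite{BKT22,LBK25}, which is aimed at tails governed by the payments. What we add is the use of $e^{\theta\Phi}$ as a test function, together with the pathwise inequality \eqref{key}. These replace the whole analysis of moment generating functions.

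\section{Main result}\label{secmain}

\begin{thm}\label{mainr}
Assume that $\P(0\leq M<1)=1$ and that $\P(M>m)>0$ for every $m<1$. Let $R$ solve \eqref{defperp} with $q>0$, and let $f$ be given by \eqref{deff}. Then
\[
\lim_{x\to\infty}\frac{\ln\P(R>x)}{f(x/q)}=
\begin{cases}
-r^{r^\ast-1} & \text{if } f\in\RV(r^\ast),\ r^\ast>1,\ \frac1r+\frac1{r^\ast}=1,\\
-e & \text{if } f\in\Gamma,\\
-1 & \text{if } f\in\RV(1).
\end{cases}
\]
\end{thm}

\begin{remark}
In the third case, \cite{BK17} also requires $f$ to be ultimately strictly convex, and \cite[Section 7]{BK17} suggests that this might be unnecessary. Theorem~\ref{mainr} confirms that it is.
\end{remark}

By \eqref{Ba}, the limit in all three cases is $-B_\gamma$, with $\gamma$ as in \eqref{mises}. Replacing $R$ by $R/q$, we take $q=1$ from now on. The two assumptions on $M$ in the theorem remain in force throughout. Put
\[
Y=\frac1{1-M},\qquad k(y)=-\ln\P(Y>y)=\frac{f(y)}y,\qquad y\geq1.
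\]
The function $k$ is finite and nondecreasing, and it tends to infinity. For $x\geq1$ define
\begin{equation}\label{defPhi}
\varphi(x)=\inf_{y>x}\frac{f(y)}{y-x},\qquad \Phi(x)=\int_1^x\varphi(t)\,dt.
\end{equation}
Increasing $x$ shrinks the range of $y$ and increases each quotient, so $\varphi$ is nondecreasing. Also $f(y)/(y-x)\geq k(y)\geq k(x)$ for $y>x$, so $\varphi(x)\geq k(x)\to\infty$.

A step of the chain from $x$ with $Y=y$ leads to $x'=1+(1-1/y)x$. For $y>x>1$ we have $x<x'<y$, and more precisely
\begin{equation}\label{step}
x'-x=\frac{y-x}{y}=\frac{y-x'}{y-1}.
\end{equation}
The first expression will give the lower bound and the second the upper bound.

\begin{lemma}\label{lemPhi}
If \eqref{mises} holds, then $\varphi\sim B_\gamma h'$ and $\Phi\sim B_\gamma f$.
\end{lemma}

\begin{proof}
Fix $u>0$ and put $y(x)=x+ub(x)$. By Lemma~\ref{lemh}(i),
\begin{equation}\label{choice}
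f(y(x))\sim E_\gamma(u)h(x),\qquad\text{so that}\qquad
\frac{f(y(x))}{y(x)-x}\sim\frac{E_\gamma(u)}{u}\,h'(x).
\end{equation}
Since $u$ is arbitrary, $\limsup\varphi/h'\leq B_\gamma$.

If $\gamma<1$, then Lemma~\ref{lemh}(ii) and $f\sim h$ give $\liminf\varphi/h'\geq B_a$ for all $a\in(\gamma,1)$, and we let $a\downarrow\gamma$. If $\gamma=1$, then $b(x)\sim x$, so $\varphi(x)\geq k(x)\sim h(x)/x\sim h'(x)$. In either case $\varphi\sim B_\gamma h'$. Since $h\to\infty$, integration gives $\Phi\sim B_\gamma h\sim B_\gamma f$.
\end{proof}

It remains to prove that $-\ln\P(R>x)\sim\Phi(x)$.

\section{Upper bound}\label{secup}

No regularity of $f$ is assumed in this section.

\begin{proposition}\label{propup}
For every $\theta\in(0,1)$ we have $\E e^{\theta\Phi(R)}<\infty$. Consequently,
\[
\limsup_{x\to\infty}\frac{\ln\P(R>x)}{\Phi(x)}\leq-1.
\]
\end{proposition}

\begin{proof}
Let $G(y)=\P(Y\geq y)$ and $K=-\ln G(Y)\geq0$. As for any random variable, $\P(G(Y)<s)\leq s$ for $s>0$. Hence $\P(K>t)\leq e^{-t}$, and $\E e^{\theta'K}<\infty$ for all $\theta'<1$. We claim that
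\begin{equation}\label{key}
D_x:=\Phi(1+Mx)-\Phi(x)\leq\frac{x}{x-1}\,K,\qquad x>1.
\end{equation}
If $Y\leq x$, then $1+Mx\leq x$ and $D_x\leq0$. Suppose that $Y=y>x$, and let $x'=1+Mx$. Letting $z\uparrow y$ in $\varphi(x')\leq zk(z)/(z-x')$ gives $\varphi(x')\leq yK/(y-x')$. So, by the monotonicity of $\varphi$ and \eqref{step},
\[
D_x\leq(x'-x)\,\varphi(x')\leq\frac{y-x'}{y-1}\cdot\frac{yK}{y-x'}=\frac{y}{y-1}\,K\leq\frac{x}{x-1}\,K.
\]
This proves \eqref{key}.

Fix $\theta'\in(\theta,1)$. By \eqref{key}, $e^{\theta D_x}\leq e^{\theta'K}$ for all $x$ beyond a deterministic threshold. Moreover, once $x\geq2Y$ we have $1+Mx\leq x-1$, and thus $D_x\leq-\varphi(x-1)\to-\infty$. By dominated convergence, $\E e^{\theta D_x}\to0$ as $x\to\infty$.

Choose $x_0>1$ such that $\E e^{\theta D_x}\leq1/2$ for $x\geq x_0$. The function $V=e^{\theta\Phi}$ is continuous and nondecreasing, so
\[
\E V(1+Mx)\leq\tfrac12V(x)+V(1+x_0)\qquad\text{for all }x\geq1.
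\]
By induction, the chain \eqref{it} satisfies $\E V(R_n)\leq2V(1+x_0)$ for every $n$. Monotone convergence in \eqref{perpd} gives the same bound for $\E V(R)$. The second assertion follows from Markov's inequality $\P(R>x)\leq e^{-\theta\Phi(x)}\,\E V(R)$ on letting $\theta\uparrow1$.
\end{proof}

\section{Lower bound}\label{lower}

Write $T(x)=-\ln\P(R>x)$. This function is nondecreasing. It is finite, because \eqref{perpd} gives $\P(R>x)\geq\P(M>m)^n>0$ whenever $m\in(0,1)$ and $1+m+\cdots+m^n>x$.

\begin{proposition}\label{proplow}
Let $A\geq1$. Suppose that for all large $x$ we can choose $y(x)>x$ so that
\begin{equation}\label{near}
\frac{f(y(x))}{y(x)-x}\leq A\,\varphi(x)\qquad\text{and}\qquad k(y(x))=o(\Phi(x)).
\end{equation}
Then $\limsup_{x\to\infty}T(x)/\Phi(x)\leq A$.
\end{proposition}

\begin{proof}
Take $x_0>1$ so large that $k(x_0)>0$ and the inequality in \eqref{near} holds on $[x_0,\infty)$. Define
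\[
y_n=y(x_n),\qquad x_{n+1}=1+(1-1/y_n)x_n>x_n,\qquad n\geq0.
\]
If $R>x_n$ and $Y>y_n$, then $1+MR>x_{n+1}$. Hence, by \eqref{defperp},
\[
T(x_{n+1})\leq T(x_n)+k(y_n).
\]
By \eqref{near}, \eqref{step} and the monotonicity of $\varphi$,
\[
k(y_n)\leq A\,\varphi(x_n)\,\frac{y_n-x_n}{y_n}=A\,\varphi(x_n)(x_{n+1}-x_n)\leq A\bigl(\Phi(x_{n+1})-\Phi(x_n)\bigr).
\]
Since $k(y_n)\geq k(x_0)>0$, this forces $\Phi(x_n)\to\infty$, and so $x_n\to\infty$. For $x_n\leq x<x_{n+1}$, summing the last two displays gives
\[
T(x)\leq T(x_{n+1})\leq T(x_0)+A\,\Phi(x_n)+k(y_n)=(A+o(1))\,\Phi(x_n)\leq(A+o(1))\,\Phi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainr}]
Given $A>1$, pick $u>0$ with $E_\gamma(u)/u<AB_\gamma$, and let $y(x)=x+ub(x)$. By \eqref{choice} and Lemma~\ref{lemPhi}, the inequality in \eqref{near} holds for large $x$, and
\[
k(y(x))\leq\frac{f(y(x))}{x}=O\Bigl(\frac{\Phi(x)}x\Bigr).
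\]
Thus Proposition~\ref{proplow} applies for every $A>1$. Together with Proposition~\ref{propup} and Lemma~\ref{lemPhi}, it yields $T\sim\Phi\sim B_\gamma f$.
\end{proof}

\section{Concluding remarks}\label{remarks}

\begin{enumerate}
\item The relation $\ln\P(R>x)\sim-\Phi(x)$ holds beyond the setting of Theorem~\ref{mainr}. For $A>1$ and large $x$, a point $y(x)$ satisfying the inequality in \eqref{near} always exists, so only the condition $k(y(x))=o(\Phi(x))$ has to be checked. Here are two cases in which it holds.
\begin{enumerate}
\item[(a)] Suppose that $\varphi=o(\Phi)$. Then $k(y(x))\leq A\varphi(x)=o(\Phi(x))$.
\item[(b)] Suppose that $f(x)e^{-cx}$ is bounded away from $0$ and $\infty$ for large $x$, for some $c>0$. Then $\varphi$ and $\Phi$ are also of exact order $e^{cx}$. The inequality in \eqref{near} forces $y(x)-x$ to be bounded, and so $k(y(x))=O(\Phi(x)/x)$.
\end{enumerate}

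\item The function $f(x)=\exp(2x-\cos x)$ is rapidly varying but is not in $\Gamma$. It has the form \eqref{deff}, because $f(x)/x$ increases to infinity on $[1,\infty)$. For this example, \cite[Section 7]{BK17} gives only upper and lower bounds on $\ln\P(R>x)/f(x)$. Case (b) shows that $\ln\P(R>x)\sim-\Phi(x)$. We now check that $\Phi/f$ has no limit, so that $\Gamma$ cannot be replaced in Theorem~\ref{mainr} by the class of all rapidly varying functions.

Extend $f$ and $\varphi$ to $\RR$ by the same formulas. Both are multiplied by $e^{4\pi}$ under the shift $x\mapsto x+2\pi$, so $f(x)^{-1}\int_{-\infty}^x\varphi(t)\,dt$ is periodic. If $\Phi/f$ had a limit $L$, this periodic function would be identically $L$. Then $\varphi=Lf'$ almost everywhere, and hence everywhere because $\varphi$ is monotone and $f'$ is continuous. Now $f$ is convex, since $f''/f=(2+\sin x)^2+\cos x\geq0$. Therefore $\varphi(x)=f'(y)$ at the point $x=y-f(y)/f'(y)$ where the tangent at $y$ meets the axis. The choices $y=\pi/2$ and $y=-\pi/2$ give two different values of $\varphi(x)/f'(x)$, namely
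\[
\frac{3\,e^{2/3+\sin(1/3)}}{2+\cos(1/3)}\approx2.75\qquad\text{and}\qquad\frac{e^{2-\sin1}}{2-\cos1}\approx2.18,
\]
which is a contradiction.
\end{enumerate}

\end{document}
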